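# Integrable geodesic flows: beyond polyhedral singular sets and beyond polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler proved that a closed 3-manifold with a completely integrable geodesic flow has virtually polycyclic fundamental group, provided the singular set is a tamely embedded polyhedron. We replace this hypothesis by a local finiteness condition on the regular set, which may even fail on an invariant set of zero entropy. We also show that Butler's theorem is false in every dimension n ≥ 6. There are locally homogeneous Riemannian manifolds with completely integrable geodesic flow, semianalytic singular set, and fundamental group mapping onto a non-abelian free group.

## 1. Introduction

Let Σ be a closed connected manifold of dimension n ≥ 3 with a C² Finsler metric, not necessarily reversible. Let φ_t be the geodesic flow on the unit sphere bundle M = SΣ. Put G = π₁(Σ) = π₁(M). The universal cover of M is M̃ = SΣ̃.

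An *invariant torus bundle* is an open invariant set L ⊂ M with a locally trivial C¹ bundle f: L → B, with fibre Tⁿ, such that f∘φ_t = f. Thus dim B = n − 1. The *singular set* is Γ = M∖L. We do not assume that L is dense.

Following Butler [B2], the flow is *n-semisimple* if it has such a bundle with L dense, the flow linear in angle-action charts, and Γ a tamely embedded polyhedron.

### Previous results

Kozlov [Ko] found the first topological obstruction to analytic integrability. Taimanov [Ta] showed that analytic integrability forces G to be virtually abelian. Analytic integrability was recently shown to force zero topological entropy as well [LLZ]; see also [CJ].

Smooth integrals behave differently. Butler [B1] and Bolsinov–Taimanov [BT] constructed integrable geodesic flows on Nil and Sol manifolds. To my knowledge, the best general obstructions that accommodate these examples are the following results of [B2].

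* If n = 3 and the flow is 3-semisimple, then G has a finite-index polycyclic subgroup of step length at most 4.
* If n = 4, the flow is 4-semisimple, and no component of B has a non-abelian free group in its fundamental group, then G is virtually polycyclic.

The proofs use the polyhedron twice: to get local finiteness of the components of L, and to get that B has finite topological type. I know of no earlier example, in any dimension, of a closed manifold with completely integrable geodesic flow and non-amenable fundamental group. For instance, the SL(2,ℝ)-manifolds of [BVY] are integrable only on part of phase space.

### New results

A *chamber* is a connected component of the preimage of L in M̃. A point of M̃ is *tame* if it has a neighbourhood covered by the closures of finitely many chambers. The *wild set* W ⊂ M is the image of the set of non-tame points. It is a compact invariant subset of Γ. Under Butler's hypotheses W is empty (Lemma 2). We give the empty set entropy zero.

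**Theorem A.** *Let n = 3 and let f: L → B be any invariant torus bundle.*

1. *For each component L₀ of L, every finitely generated subgroup of the image of π₁(L₀) → G is virtually polycyclic.*
2. *If W misses at least one fibre S_xΣ, then G has a finite-index polycyclic subgroup of step length at most 4.*
3. *If h_top(φ|W) = 0, then G is virtually polycyclic.*

Part 1 makes no assumption on Γ. Proposition 4 gives quantitative forms of part 3.

**Corollary B.** *Let n = 3. Suppose Γ ⊂ Γ₁ ∪ Γ₂, where Γ₁ is a compact nowhere dense absolute neighbourhood retract (ANR) and Γ₂ is any compact set of covering dimension at most 3. Then G has a finite-index polycyclic subgroup of step length at most 4.*

So Γ may be a wildly embedded polyhedron, or an arbitrary closed set of codimension two. The surface B may have infinite genus or infinitely many ends.

In dimension four we remove the polyhedron, and we need smallness of B only at infinity.

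**Theorem C.** *Let n = 4 and suppose W misses a fibre S_xΣ. Suppose every compact connected subset of B lies in a compact connected 3-dimensional submanifold K such that, for each component C of ∂K, the image of π₁(C) → π₁(B) contains no non-abelian free group. Then G is virtually polycyclic.*

For example, it suffices that each component of B be exhausted by compact domains bounded by spheres and tori, however large its fundamental group is.

**Theorem D.** *For every n ≥ 6 there is a closed, aspherical, locally homogeneous, real-analytic Riemannian n-manifold Σ such that:*

1. *the geodesic flow is n-semisimple, with Lagrangian tori and semianalytic singular set;*
2. *the flow has n Poisson-commuting C^∞ integrals on T\*Σ, independent on an open set of full measure;*
3. *π₁(Σ) maps onto a non-abelian free group.*

Thus tame complete integrability does not even force amenability of π₁. I do not decide whether Butler's theorem holds without extra hypotheses in dimensions 4 and 5. In particular, Questions A and B of [B2] are not settled here.

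## 2. Two lemmas

We write φ_t also for the flow on M̃, which commutes with G. For X ⊂ M̃, let G_X be its stabilizer, and put

$$Z(X)=\{g\in G:\ \phi_t(X)\cap gX\neq\emptyset\ \text{ for some } t\ge 0\}.$$

If X is a component of the preimage of a connected submanifold of M, then G_X is the image of the fundamental group of that submanifold, up to conjugacy.

The first lemma is a reformulation of Taimanov's argument [Ta]; see also [B2].

**Lemma 1.** *Let 𝒟 be a G-invariant family of flow-invariant subsets of M̃. Suppose X ⊂ M̃ is covered by members of 𝒟 and meets only finitely many of them, D₁,…,D_s. Then Z(X) lies in a finite union of left cosets of the groups G_{D_j}. If X is a fibre S_oΣ̃, then some G_{D_j} has finite index in G.*

*Proof.* Suppose φ_t(x) = gy with x, y ∈ X, and choose i with x ∈ D_i. Then y ∈ g⁻¹D_i, so g⁻¹D_i = D_j for some j. The set {g : gD_j = D_i} is a left coset of G_{D_j}. This proves the first claim.

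By the Hopf–Rinow theorem, a geodesic joins o to go for every g, so Z(S_oΣ̃) = G. By B. H. Neumann's lemma [N], if a group is a finite union of cosets of subgroups, then one of these subgroups has finite index. ∎

Lemma 1 applies to the family of closures of chambers whenever X is a compact set of tame points. Indeed, chambers and their closures are flow-invariant. The set X has an open neighbourhood U covered by the closures of finitely many chambers. Any chamber whose closure meets X must meet U, hence must meet one of these finitely many chambers, and so equals it. Also, a chamber and its closure have the same stabilizer, because distinct chambers are disjoint open sets.

**Lemma 2.** *Let m = dim M. Suppose Γ ⊂ Γ₁ ∪ Γ₂, with Γ₁ a compact nowhere dense ANR and Γ₂ compact of covering dimension at most m − 2. Then W = ∅.*

*Proof.* Identify an open neighbourhood of a given point with ℝ^m, the point being 0. Let U be the open unit ball and U′ the closed ball of radius 2. We first show that only finitely many components of ℝ^m∖Γ₁ meet U.

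Let r be a retraction of an open neighbourhood of Γ₁ in M onto Γ₁. Let Ω be the set of x ∈ ℝ^m for which r(x) is defined, lies in ℝ^m, and satisfies |r(x) − x| < 1. It is an open neighbourhood of Γ₁ ∩ ℝ^m. The compact set U′∖Ω therefore meets only finitely many components of ℝ^m∖Γ₁.

Suppose some other component V contains a point y ∈ U. Then V ∩ U′ ⊂ Ω. Define u: U′ → ℝ^m to be r on V and the identity elsewhere. This map is continuous because ∂V ⊂ Γ₁, and its image misses V. But x ↦ y + x − u(x) maps U′ into itself. Brouwer's theorem gives a point with u(x) = y, a contradiction.

Let V₁,…,V_s be the components meeting U. Their closures cover U, since Γ₁ is nowhere dense. A subset of dimension at most m − 2 has empty interior in a connected m-manifold and does not disconnect it [HW, Ch. IV]. So V_j∖Γ₂ is a connected subset of L that is dense in V_j. After lifting the chart to M̃, each of these sets lies in one chamber. Hence the given point is not in W. ∎

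## 3. The fundamental group of the regular set

The next proposition replaces the finite-type hypothesis on B. It requires nothing of Γ.

**Proposition 3.** *Let K ⊂ B be a compact connected submanifold of codimension zero, and let P = f⁻¹(K). At least one of the following holds.*

1. *G has a finite-index subgroup that is a quotient of ℤⁿ.*
2. *For some component C of ∂K, the image of π₁(f⁻¹C) in G has finite index in the image of π₁(P).*

*Proof.* Put O = M∖int P. The sets P and O are compact flow-invariant submanifolds with common boundary Y = f⁻¹(∂K). Cover K by finitely many closed coordinate balls K_a ⊂ B.

Let 𝒟 consist of the components of the preimages in M̃ of O and of each set f⁻¹(K_a). This is a locally finite G-invariant cover of M̃ by flow-invariant sets. By Lemma 1, some member has a stabilizer of finite index.

If this member lies over f⁻¹(K_a) ≅ Tⁿ × K_a, then alternative 1 holds. Otherwise there is a component Õ over O such that G_Õ has finite index.

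Form a graph whose vertices are the components over P and over O, and whose edges are the components over Y. Each edge joins the two vertices containing it. The graph is connected because M̃ is connected. A cycle would give a loop in M̃ crossing a properly embedded boundaryless hypersurface transversely exactly once. This is impossible, by mod 2 intersection numbers, since M̃ is simply connected. So the graph is a tree, and G acts on it.

Let P̃ be a component over P. The group G_P̃ ∩ G_Õ has finite index in G_P̃. It fixes the vertices P̃ and Õ, so it fixes the first edge Ỹ of the path from P̃ to Õ. Therefore

$$G_{\tilde P}\cap G_{\tilde O}\ \subset\ G_{\tilde Y}\ \subset\ G_{\tilde P}.$$

Since Ỹ covers f⁻¹(C) for some component C of ∂K, alternative 2 holds. ∎

**Proof of Theorem A(1).** Let H be a finitely generated subgroup of the image of π₁(L₀). Represent its generators by based loops in L₀. Choose a compact connected subsurface K ⊂ B containing their projections. Then H lies in the image of π₁(f⁻¹K).

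Each component C of ∂K is a circle, so π₁(f⁻¹C) = ℤ³ ⋊ ℤ. By Proposition 3, the image of π₁(f⁻¹K) has a finite-index polycyclic subgroup of step length at most 4. The same then holds for its subgroup H. ∎

**Proof of Theorem A(2) and Corollary B.** Apply Lemma 1 to a fibre consisting of tame points. Some chamber D has a stabilizer G_D of finite index. This group is finitely generated because G is, and it is the image of π₁(L₀) for a component L₀ of L. Apply the preceding proof with H = G_D. Corollary B now follows from Lemma 2 with m = 5. ∎

We will use the Tits alternative for 3-manifold groups. It follows from geometrization, Scott's core theorem and the classification of solvable 3-manifold groups; see [AFW].

> **(T)** A finitely generated fundamental group of a 3-manifold is virtually polycyclic or contains a non-abelian free group.

**Proof of Theorem C.** As above, there is a component L₀ → B₀ such that the image of π₁(L₀) has finite index in G and is finitely generated. Choose K ⊂ B₀ as in the hypothesis, large enough that π₁(f⁻¹K) has the same image.

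Let C be a component of ∂K. The image of π₁(C) in π₁(B₀) is finitely generated and is the fundamental group of a covering of B₀. By (T), it is virtually polycyclic. The kernel of π₁(L₀) → π₁(B₀) is a quotient of ℤ⁴. So the image of π₁(f⁻¹C) in π₁(L₀), and hence in G, is virtually polycyclic. Proposition 3 finishes the proof. ∎

## 4. The entropy of the wild set

Fix o ∈ Σ̃. Write |g| = d(o, go) for the Finsler distance, and put G(R) = {g : |g| ≤ R}. The volume entropy h_vol is the exponential growth rate of #G(R).

Let μ be the uniform probability measure on a finite symmetric generating set S of G. Let ρ be the norm of convolution by μ on ℓ²(G), and let σ = max_{s∈S}|s|. We use two standard facts [BHV, Appendices F and G].

* If G is non-amenable, then ρ < 1 (Kesten).
* If H is an amenable subgroup, then ℓ²(G/H) is weakly contained in ℓ²(G). Hence μ acts on ℓ²(G/H) with norm at most ρ.

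**Proposition 4.** *Suppose G is non-amenable and all chamber stabilizers are amenable. Then*

$$h_{\rm top}(\phi|W)\ \ge\ \frac{-\log\rho}{\sigma}\ >\ 0 .$$

*If G is also word-hyperbolic, then h_top(φ|W) ≥ h_vol.*

The second bound is attained by metrics of constant negative curvature, with L = ∅.

*Proof.* Fix h > h_top(φ|W). Choose a compact set Q ⊂ M̃ containing S_oΣ̃ with GQ = M̃. Let W̃ be the preimage of W, and set

$$A_T=\{g:\ \phi_T(Q\cap\tilde W)\cap gQ\ne\emptyset\}.$$

**Step 1: #A_T ≤ e^{hT} for large T.** Give M a Riemannian metric. Choose ε > 0 so that points of M̃ at distance less than 3ε have the same distance as their images in M. Let Q′ be the closed ε-neighbourhood of Q. Every G-orbit meets Q′ in at most ν points, for some constant ν.

Let F be a minimal (T, ε)-spanning set for φ|W. Suppose x ∈ Q ∩ W̃ and φ_T(x) ∈ gQ. Choose a point of F whose orbit ε-shadows the projected orbit of x on [0, T], and lift it to a point y within ε of x. By continuity, the lifted orbits stay ε-close on [0, T]. So y ∈ Q′ and g⁻¹φ_T(y) ∈ Q′.

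Hence #A_T ≤ ν²·#F. The exponential growth rate of #F is at most h_top(φ|W) < h, which proves the claim.

**Step 2: covering balls by cosets.** Fix such a T and write A = A_T. Define

$$E=\{g:\phi_{[0,T]}(Q)\cap gQ\ne\emptyset\},\qquad X=\bigcup_{g\in E\setminus A}\big(Q\cap\phi_{-T}(gQ)\big).$$

The set E is finite. The set X is compact, and it misses W̃ by the definition of A. By Lemma 1, Z(X) lies in finitely many cosets of chamber stabilizers H₁,…,H_s. Put H₀ = {1}.

Let g ∈ G(R). Take the initial vector x of a minimizing geodesic from o to go, and put N = ⌊|g|/T⌋. Choose g₀ = 1, g₁,…,g_N so that x_j = g_j⁻¹φ_{jT}(x) lies in Q. Put u_j = g_j⁻¹g_{j+1}. Then

$$\phi_T(x_j)=u_jx_{j+1},\qquad u_j\in E,\qquad g\in u_0\cdots u_{N-1}E .$$

If every u_j lies in A, then g ∈ A^N E. Otherwise let i ≤ j be the first and last indices with u_i, u_j ∉ A. Then x_i and x_j lie in X, so g_i⁻¹g_j ∈ Z(X). Consequently

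$$g\in A^{i}\,Z(X)\,E\,A^{N-1-j}E .$$

In either case at most N ≤ R/T factors come from A. So there is a constant c, independent of R, such that

> (∗) G(R) is covered by at most c(1+R)²e^{hR} sets of the form aH_l b, with a, b ∈ G and 0 ≤ l ≤ s.

**Step 3: the random walk.** A set aH_l b is the left coset abH of the amenable subgroup H = b⁻¹H_l b. Computing in ℓ²(G/H),

$$\mu^{*k}(abH)=\langle \mu^{k}\delta_H,\ \delta_{abH}\rangle\le\rho^k .$$

The probability measure μ^{∗k} is supported in G(kσ). Thus (∗) gives

$$1\le c\,(1+k\sigma)^2e^{hk\sigma}\rho^k\qquad\text{for all }k.$$

Hence hσ ≥ −log ρ. Letting h decrease to h_top(φ|W) proves the first bound.

**Step 4: the hyperbolic case.** In a word-hyperbolic group, amenable subgroups are virtually cyclic, and each element u of infinite order has positive stable word length τ(u) [Gr]. After enlarging c and the list of subgroups, we may assume in (∗) that each H_l is trivial or infinite cyclic.

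Suppose au^i b and au^j b both lie in G(R), where u generates an infinite H_l. Then b⁻¹u^{j−i}b has word length O(1+R). This length is at least |j − i|τ(u), because stable length is invariant under conjugation. So each set in (∗) contains O(1+R) elements of G(R), uniformly in a and b. It follows that h_vol ≤ h, and we again let h decrease. ∎

**Proof of Theorem A(3).** By part 1, each chamber stabilizer is a directed union of virtually polycyclic groups, so it is amenable. If G were not virtually polycyclic, it would be non-amenable by (T). Proposition 4 would then give h_top(φ|W) > 0. ∎

## 5. Proof of Theorem D

For n = 6, the manifold below is a Kuga fibre variety, a T⁴-bundle over a compact Shimura curve. Lattices of this kind also appear in Tomter's Anosov flows. The new point is integrability. Once the momentum along the fibre is fixed, the motion in the base is a central force problem in the hyperbolic plane.

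### 5.1 The manifold

Let V = M₂(ℝ), and let Λ ⊂ V be the lattice of matrices

$$\begin{pmatrix}a+b\sqrt3&-c+d\sqrt3\\ c+d\sqrt3&a-b\sqrt3\end{pmatrix},\qquad a,b,c,d\in\mathbb Z .$$

It is an order in the quaternion algebra (−1, 3) over ℚ. The determinant a² + c² − 3b² − 3d² has no non-trivial rational zero, by descent modulo 3, so this is a division algebra.

The norm-one group of an order in an indefinite rational quaternion division algebra is discrete and cocompact in SL₂(ℝ) [Ka, Ch. 5]. By Selberg's lemma, Λ ∩ SL₂(ℝ) has a torsion-free subgroup Δ of finite index. Left multiplication by Δ preserves Λ.

Model the hyperbolic plane ℍ as the positive definite symmetric 2×2 matrices X of determinant 1. The metric ½tr((X⁻¹dX)²) has curvature −1 and is invariant under X ↦ γXγᵀ for γ ∈ SL₂(ℝ). We have

$$\operatorname{tr}(XY^{-1})=2\cosh d(X,Y).\tag{1}$$

By invariance it suffices to check this for Y = I and X = diag(e^r, e^{−r}), where it is clear.

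On ℍ × V × ℝ^{n−6}, with coordinates (X, v, w), take the metric

$$\tfrac12\operatorname{tr}\big((X^{-1}dX)^2\big)+\operatorname{tr}(dv^{T}X^{-1}dv)+|dw|^2 .$$

It is invariant under translations in v and w, and under γ(X, v, w) = (γXγᵀ, γv, w). These isometries generate a transitive group. Define

$$\hat\Sigma=\mathbb H\times V/\Lambda\times T^{n-6},\qquad \Sigma=\Delta\backslash\hat\Sigma .$$

Then Σ is a closed, aspherical, locally homogeneous analytic Riemannian manifold, with

$$\pi_1(\Sigma)=(\Lambda\rtimes\Delta)\times\mathbb Z^{n-6}.$$

The group Δ is the fundamental group of a closed orientable surface of genus at least 2, so it maps onto the free group of rank 2. This proves part 3.

### 5.2 The central force problem

Write a covector on Σ̂ as ξ + tr(pᵀdv) + q·dw, with ξ ∈ T\*ℍ, p ∈ M₂(ℝ) and q ∈ ℝ^{n−6}. The geodesic Hamiltonian ℋ is given by

$$2\mathcal H=|\xi|^2+\operatorname{tr}(p^TXp)+|q|^2 .$$

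The entries of p and q are commuting integrals on T\*Σ̂. An element γ ∈ Δ sends p to (γᵀ)⁻¹p and fixes q.

Put δ = |det p|. For δ ≠ 0, define

$$Y_p=\delta\,(pp^T)^{-1}\in\mathbb H .$$

The map p ↦ Y_p is equivariant. By (1),

$$\operatorname{tr}(p^TXp)=\delta\operatorname{tr}(XY_p^{-1})=2\delta\cosh d(X,Y_p).$$

Let J be the matrix of rotation by π/2. The matrix ½J generates the rotation of ℍ about I with angular speed 1. Since γᵀJ = Jγ⁻¹ for γ ∈ SL₂(ℝ), the matrix A_p = ½Y_pJ generates the corresponding rotation about Y_p. Let

$$\ell=\xi\big(A_pX+XA_p^T\big)$$

be the angular momentum about Y_p. By equivariance, ℓ is Δ-invariant.

The matrix δY_p is the adjugate of ppᵀ, which is polynomial in p. Hence 𝒩 = δℓ extends to an analytic function on T\*Σ, cubic in the momenta.

In geodesic polar coordinates (r, θ) about Y_p,

$$2\mathcal H=p_r^2+U_{\delta,\ell}(r)+|q|^2,\qquad U_{\delta,\ell}(r)=\frac{\ell^2}{\sinh^2r}+2\delta\cosh r .\tag{2}$$

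Neither ℋ nor ℓ depends on v or w. So both commute with p and q, and their bracket can be computed on T\*ℍ with p and q held fixed. It vanishes by rotational symmetry. Thus ℋ, ℓ, p, q are n commuting functions on {δ ≠ 0}. By continuity, ℋ, 𝒩, p, q commute on all of T\*Σ̂.

### 5.3 The torus bundle

Identify unit sphere bundles with the level 2ℋ = 1. For δℓ ≠ 0, the function U_{δ,ℓ} has positive second derivative on (0, ∞) and tends to +∞ at both ends. Set

$$\hat B=\{(p,q,\ell):\ \delta\ell\ne0,\ \ \min U_{\delta,\ell}+|q|^2<1\}.$$

This is an open subset of ℝ^{n−1}. Let L̂ ⊂ SΣ̂ be its preimage under f̂ = (p, q, ℓ).

Over a point of B̂, the equation p_r² + U_{δ,ℓ}(r) = 1 − |q|² defines a regular simple closed curve in the half-plane r > 0. So f̂: L̂ → B̂ is a surjective submersion. Each fibre is the product of this curve, the θ-circle, V/Λ and T^{n−6}, and is therefore an n-torus.

Over a compact subset of B̂, the point Y_p stays in a compact set, p_r is bounded, and r stays in a compact subset of (0, ∞). Hence f̂ is proper, and so it is a locally trivial bundle. The commuting functions ℋ, ℓ, p, q are independent along its fibres. By the Liouville–Arnold theorem, the fibres are Lagrangian and the flow is linear in angle-action charts.

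The group Δ acts on B̂ by (p, q, ℓ) ↦ ((γᵀ)⁻¹p, q, ℓ). Since p is invertible, the action on p is left translation on GL₂(ℝ) by a discrete subgroup. It is therefore free and properly discontinuous. Consequently a saturated neighbourhood of each fibre of f̂ embeds in SΣ, and f̂ descends to an invariant torus bundle

$$f:\ L=\Delta\backslash\hat L\ \longrightarrow\ B=\Delta\backslash\hat B$$

with angle-action charts.

### 5.4 The singular set

The map Φ = (det p, 𝒩, |q|²): SΣ → ℝ³ is well defined and analytic. Substituting u = cosh r in (2) shows that L is the preimage under Φ of

$$\Big\{(a,b,c):\ ab\ne0,\ \ \exists\,u>1\ \text{ with }\ \frac{b^2}{a^2(u^2-1)}+2|a|u+c<1\Big\}.$$

This set is semialgebraic by the Tarski–Seidenberg theorem. So Γ = SΣ∖L is closed and semianalytic. By Łojasiewicz's triangulation theorem [Ło], SΣ has a triangulation in which Γ is a subcomplex. Thus Γ is a tamely embedded polyhedron.

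At a point of Γ where δℓ ≠ 0, equation (2) forces p_r = 0. Hence Γ lies in the zero set of

$$\det p\cdot\mathcal N\cdot\{\mathcal H,\operatorname{tr}(p^TXp)\}.$$

Each factor is analytic, homogeneous in the momenta, and not identically zero. Since SΣ is connected, Γ has measure zero, so L is dense. This proves part 1.

### 5.5 Global smooth integrals

We use a flat factor, as in [B1] and [BT]. Let Δ′ = {(γᵀ)⁻¹ : γ ∈ Δ}, and consider the closed 3-manifold

$$\mathcal Z=(\mathbb R_{>0}\,\Delta')\backslash GL_2(\mathbb R).$$

Choose a smooth map χ: 𝒵 → ℝ³ whose differential is invertible almost everywhere. A generic map has this property, by jet transversality. Define

$$F(p)=e^{-1/\delta^2}\chi([p])\quad(\delta\ne0),\qquad F(p)=0\quad(\delta=0).$$

We check that F is smooth. Left-invariant vector fields on GL₂(ℝ) descend to the compact manifold 𝒵. So every iterated derivative of χ([p]) along such fields is bounded. Each coordinate field ∂/∂p_{ij} is a combination of left-invariant fields whose coefficients are entries of p⁻¹. Hence, on bounded sets of matrices, each partial derivative of χ([p]) is bounded by a constant times a power of 1/δ. The factor e^{−1/δ²} therefore makes F smooth, with all derivatives vanishing on {δ = 0}.

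The n functions

$$\mathcal H,\quad\mathcal N,\quad\det p,\quad F_1,\ F_2,\ F_3,\quad q_1,\dots,q_{n-6}$$

are smooth and Δ-invariant, so they descend to T\*Σ. They commute by §5.2.

The map p ↦ (det p, [p]) is a local diffeomorphism on GL₂(ℝ). So p ↦ (det p, F(p)) is a local diffeomorphism on an open set of full measure. Moreover, ℋ, 𝒩, p, q are independent on the cone over L̂, which is open and has full measure. The n integrals are therefore independent on an open set of full measure. This proves part 2 and completes the proof of Theorem D. ∎

By Taimanov's theorem, the integrals in part 2 cannot all be chosen real-analytic.

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, EMS, 2015.

[B1] L. T. Butler, A new class of homogeneous manifolds with Liouville-integrable geodesic flows, *C. R. Math. Acad. Sci. Soc. R. Can.* 21 (1999).

[B2] L. T. Butler, Invariant fibrations of geodesic flows, *Topology* 44 (2005); arXiv:1710.01290.

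[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[BT] A. V. Bolsinov, I. A. Taimanov, Integrable geodesic flows with positive topological entropy, *Invent. Math.* 140 (2000).

[BVY] A. V. Bolsinov, A. P. Veselov, Y. Ye, Chaos and integrability in SL(2,ℝ)-geometry, arXiv:1906.07958.

[CJ] X. Chen, X. Jiang, A proof of the analytic entropy conjecture, arXiv:2610.14065.

[Gr] M. Gromov, Hyperbolic groups, in *Essays in Group Theory*, Springer, 1987.

[HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1941.

[Ka] S. Katok, *Fuchsian Groups*, University of Chicago Press, 1992.

[Ko] V. V. Kozlov, Topological obstructions to the integrability of natural mechanical systems, *Dokl. Akad. Nauk SSSR* 249 (1979).

[LLZ] F. Liu, X. Liu, X. Zhang, Analytic Liouville integrable geodesic flow has zero entropy, arXiv:2610.16640.

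[Ło] S. Łojasiewicz, Triangulation of semi-analytic sets, *Ann. Scuola Norm. Sup. Pisa* 18 (1964).

[N] B. H. Neumann, Groups covered by permutable subsets, *J. London Math. Soc.* 29 (1954).

[Ta] I. A. Taimanov, Topological obstructions to integrability of geodesic flows on non-simply-connected manifolds, *Math. USSR-Izv.* 30 (1988), 403–409.
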